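\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{noname}[theorem]{}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\Bk{\operatorname{Bk}}
\def\ord{\operatorname{ord}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Separating the branches at infinity of $\C^*$ in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koras and Russell, a closed curve $\C^*\subset\C^2$ without a good asymptote has two distinct points at infinity in suitable coordinates. We give a short proof. It uses the logarithmic Bogomolov--Miyaoka--Yau inequality once, and then the double cover of the plane branched along the curve.
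\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{noname}
Throughout, $U\subset\C^2$ is a closed curve with irreducible equation $f=0$, and $U\simeq\C^*$. Its two branches at infinity are denoted by $\lambda_1,\lambda_2$. By {\it coordinates} we mean a pair $(x,y)$ of generators of the algebra of polynomial functions on $\C^2$. Coordinates determine a completion $\PP^2=\C^2\cup L_\infty$, and the branches are {\it separated} in these coordinates if their centers on $L_\infty$ are distinct. To change coordinates is the same as to move $U$ by an automorphism of $\C^2$.
\end{noname}

\begin{definition}[{\cite[0.2]{KR}}]
A {\it good asymptote} of $U$ is a closed curve $A\subset\C^2$ such that $A\simeq\C^1$ and $A\cdot U\leq 1$, the intersections being counted in $\C^2$.
\end{definition}

The curves $U$ that have a good asymptote were classified by Cassou-Nogu\`es, Koras and Russell \cite{CKR}. Their list contains curves whose branches are not separated in any coordinates. Koras and Russell \cite[Theorem 4.16]{KR} proved that {\it the branches of a curve without a good asymptote can always be separated}. The further study of these curves in \cite{KPR} starts from this fact. The purpose of this article is to give a short proof of it, see Theorem \ref{main}.

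\medskip
The proof in \cite{KR} goes through a bound on the self-intersection of the resolved curve \cite[Corollary 2.5]{KR} and a long analysis of Hamburger--Noether pairs. It relies on the birational rectifiability of $U$ \cite{K}, on a theorem about contractible surfaces with quotient singularities \cite{KR2}, and on Fujita's classification of certain boundary divisors \cite{Fu}. We use none of these, and we do not reprove the bound on the self-intersection.

We work instead with the four pole orders of $x$ and $y$ on $U$. They define a toric completion of $\C^2$. Let $c$ be the largest local intersection number of $U$ with the boundary of this completion. The boundary plus $\frac1cU$ is log canonical, however complicated the singularities at infinity are. On the other hand, since $U\simeq\C^*$, the log canonical divisor of $\C^2\setminus U$ has degree zero on the completed curve. Together these two facts turn the Bogomolov--Miyaoka--Yau (BMY) inequality into an inequality between $c$ and the pole orders (Proposition \ref{basic}). If the branches cannot be separated, it leaves only $c=2$ and one case with $c=3$ (Section 3). In both cases $dx\wedge dy/\sqrt f$ is square integrable, and the second cohomology group of $\C^2\setminus U$ is too small to allow this (Section 4).

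\medskip
The closest earlier work, apart from \cite{KR}, is that of Borodzik and \.Zo\l\k adek \cite{BZ1,BZ2}. They organize plane annuli by the same four pole orders, and Lemma \ref{normal} is a variant of their reduction to ``handsome'' curves. To bound the number of cusps of an annulus they combine the BMY inequality with the genus formula and with estimates of Milnor numbers by codimensions \cite[\S2]{BZ2}. The resulting inequalities are numerically close to Proposition \ref{basic}, whose proof avoids the local estimates. The use of the BMY inequality to bound the degree of a curve by its multiplicities goes back to Matsuoka and Sakai \cite{MS}; see also \cite{OZ}. Lemma \ref{double} is an instance of the classical method of cyclic branched covers; see \cite{BN} for related restrictions on affine curves.

\section{Preliminaries}

We write $\equiv$ for numerical equivalence of $\Q$-divisors and $\chi$ for the topological Euler characteristic. For twigs and barks see \cite[Chapter 2, \S3]{M}, and for toric surfaces see \cite{CLS}.

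\begin{noname}\label{twigs}
Let $X$ be a smooth projective rational surface. Let $B$ be a connected simple normal crossing (SNC) divisor on $X$, with rational components, whose dual graph contains a loop. For a component $G$ put $b(G)=G\cdot(B-G)$, so that $(K_X+B)\cdot G=b(G)-2$.

A {\it twig} of $B$ is a chain $T=T_1+\dots+T_k$ of components with $b(T_1)=1$ and $b(T_j)=2$ for $j>1$. It is {\it admissible} if $T_j^2\leq-2$ for all $j$. In that case its {\it bark} $\Bk T$ is the $\Q$-divisor supported on $T$ such that $(K_X+B-\Bk T)\cdot T_j=0$ for all $j$. The coefficient of $T_k$ in $\Bk T$ is $1/\det(-T_i\cdot T_j)$, which is at most $\frac12$.
\end{noname}

The following form of the BMY inequality goes back to \cite{KNS}.

\begin{lemma}\label{BMY}
If $R$ is the sum of the barks of some pairwise disjoint admissible twigs of $B$, then
$$(K_X+B-R)^2\leq 3\chi(X\setminus B).$$
\end{lemma}

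\begin{proof}
Langer's theorem \cite[Theorem 0.1]{L} states that $(K_Y+B_Y)^2\leq 3e_{\rm orb}(Y,B_Y)$ for every projective log canonical surface pair such that a multiple of $K_Y+B_Y$ is effective. We apply it to the pair obtained from $(X,B)$ by contracting the given twigs. Near each new point this pair is a cyclic quotient of $\C^2$ with a line. So it is log canonical, all points of $B_Y$ count with weight $0$ in the orbifold Euler number \cite[(0.2.2) and \S3]{L}, and $e_{\rm orb}(Y,B_Y)=\chi(X\setminus B)$. By Riemann--Roch $h^0(K_X+B)\geq p_a(B)\geq1$, so $K_Y+B_Y$ is effective. Its pullback to $X$ is $K_X+B-R$.
\end{proof}

Recall that a pair $(Y,\Gamma)$ is {\it log canonical} if, whenever we write $\sigma^*(K_Y+\Gamma)=K_{Y'}+\Gamma'$ for a resolution $\sigma\colon Y'\to Y$, all coefficients of $\Gamma'$ are at most $1$. We include the proof of a well-known case of inversion of adjunction.

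\begin{lemma}\label{lc}
Let $C$ be a smooth curve through a smooth point $P$ of a surface $Y$, and let $\Gamma$ be an effective $\Q$-divisor, not containing $C$, with $(\Gamma\cdot C)_P\leq1$. Then $(Y,C+\Gamma)$ is log canonical near $P$.
\end{lemma}

\begin{proof}
The multiplicity $\mu$ of $\Gamma$ at $P$ is at most $1$. Let $\sigma\colon Y'\to Y$ be the blowup of $P$, with exceptional curve $G$ and proper transforms $C',\Gamma'$. Then $\sigma^*(K_Y+C+\Gamma)=K_{Y'}+C'+\mu G+\Gamma'$. At the point $C'\cap G$ the hypothesis of the lemma holds for the curve $C'$ and the divisor $\mu G+\Gamma'=\sigma^*\Gamma$. At every other point of $G$ it holds for $G$ and $\Gamma'$, and $\mu G+\Gamma'\leq G+\Gamma'$. The lemma follows by induction on the number of blowups.
\end{proof}

\begin{noname}\label{orders}
Since $U$ is not a line, no coordinate is constant on $U$. Let $p_i$ and $q_i$ be the pole orders of $x$ and $y$ along $\lambda_i$, a zero being counted as a pole of negative order. Since $U$ is closed, $\max(p_i,q_i)>0$. We put
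$$n=p_1+p_2,\qquad m=q_1+q_2,\qquad \Delta=p_1q_2-p_2q_1,\qquad c_i=\gcd(p_i,q_i).$$
Thus $n$ and $m$ are the intersection numbers in $\C^2$ of $U$ with the lines $x=0$ and $y=0$.
\end{noname}

\begin{lemma}\label{normal}
Suppose that the branches are not separated in any coordinates. Then we can choose the coordinates and number the branches so that $q_i>\max(p_i,0)$ for $i=1,2$, $\Delta\geq0$, and one of the following holds.
\begin{enumerate}
\item[{\rm (A)}] $p_2<0<p_1$ and $p_1\nmid q_1$.
\item[{\rm (B)}] $p_1,p_2>0$, and $p_k\nmid q_k$ for an index $k$ with $p_k=\max(p_1,p_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates for which the degree $\max(p_1,0)+\max(p_2,0)$ of $x|_U$ is as small as possible. Number the branches so that $p_1\geq p_2$. Then $p_1>0$. If $p_2=0$, subtract a constant from $x$ to make $p_2<0$. As long as $q_1$ is a positive multiple of $p_1$, lower $q_1$ by subtracting from $y$ a constant multiple of $x^{q_1/p_1}$. At the end $q_1$ is not a positive multiple of $p_1$.

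Suppose that $q_1<p_1$. Then $y/x$ tends to $0$ along $\lambda_1$, hence also along $\lambda_2$, which has the same center on $L_\infty$. So $q_2<p_2$, and $y|_U$ has smaller degree than $x|_U$, contrary to our choice. Therefore $q_1>p_1$ and $p_1\nmid q_1$. Now $x/y$ tends to $0$ along both branches, so $q_2>p_2$, and hence $q_2>0$. If $p_2<0$ we have (A), and $\Delta>0$. If $p_2>0$ we have (B), and we interchange the branches if $\Delta<0$.
\end{proof}

\section{Basic inequality}

From now on we suppose that the branches cannot be separated, and we fix coordinates as in \ref{normal}.

\begin{noname}\label{toric}
Let $X_0\supset\C^2$ be the projective toric surface whose fan has the rays spanned, in counterclockwise order, by
$$(1,0),\qquad(0,1),\qquad-(p_1,q_1)/c_1,\qquad-(p_2,q_2)/c_2 .$$
Let $L_x,L_y,D_1,D_2$ be the corresponding curves. Thus $L_x$ and $L_y$ are the closures of the lines $x=0$ and $y=0$. If $\Delta=0$, the last two rays coincide and $D_1=D_2$. Let $D_0$ be the reduced divisor $X_0\setminus\C^2$ and let $U_0$ be the closure of $U$. We have the following standard facts.
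\begin{enumerate}
\item[(i)] $X_0$ is $\Q$-factorial, its singular points are fixed by the torus, $(X_0,D_0)$ is log canonical, and $K_{X_0}+D_0\equiv-L_x-L_y$.
\item[(ii)] The pole orders of $x,y$ along $D_i$ are $p_i/c_i$, $q_i/c_i$. The only component of $D_0$ that meets $L_y$ is $D_1$, and the only one that meets $L_x$ is $D_2$.
\item[(iii)] The center of $\lambda_i$ lies in the open orbit of $D_i$, and $\lambda_i\cdot D_i=c_i$. Indeed, the order of any Laurent monomial along $\lambda_i$ is $c_i$ times its order along $D_i$.
\end{enumerate}
In particular $X_0$ and $D_0$ are smooth at the centers of the branches. Let $c$ be the largest local intersection number of $U_0$ and $D_0$. If the two centers on $X_0$ coincide, which requires $\Delta=0$, then $c=c_1+c_2$. Otherwise $c=\max(c_1,c_2)$.
\end{noname}

\begin{noname}\label{Z}
For $\xi\in\Q$ and an irreducible curve $G$ at infinity in a normal completion of $\C^2$ we put
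$$a_\xi(G)=1+\ord_G(dx\wedge dy)-\xi\ord_G(f).$$
On $X_0$ we then have
$$Z_\xi:=\sum_{G\subset D_0}a_\xi(G)\,G\equiv K_{X_0}+D_0+\xi U_0\equiv\xi U_0-L_x-L_y .$$
Intersecting the divisors of $x$ and $y$ with $L_x$ and $L_y$, and using $L_x\cdot L_y=1$, we find
$$D_1\cdot L_y=\frac{c_1}{p_1},\qquad L_y^2=\frac{q_1}{p_1},\qquad D_2\cdot L_x=\frac{c_2}{q_2},\qquad L_x^2=\frac{p_2}{q_2}.$$
Also $U_0\cdot L_x=n$ and $U_0\cdot L_y=m$. Hence
\begin{equation}\label{ab}
\alpha_\xi:=Z_\xi\cdot L_y=\xi m-1-\frac{q_1}{p_1},\qquad
\beta_\xi:=Z_\xi\cdot L_x=\xi n-1-\frac{p_2}{q_2},
\end{equation}
and, whether or not $D_1=D_2$,
\begin{equation}\label{coeff}
c_1a_\xi(D_1)=p_1\alpha_\xi,\qquad c_2a_\xi(D_2)=q_2\beta_\xi,\qquad Z_\xi\cdot U_0=p_1\alpha_\xi+q_2\beta_\xi .
\end{equation}
We put $N=Z_1\cdot U_0$. By \eqref{coeff} and the adjunction formula,
\begin{equation}\label{genus}
N=m(p_1-1)+n(q_2-1)=nm-n-m+\Delta,\qquad N=2p_a(U_0)-2+c_1+c_2 .
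\end{equation}
\end{noname}

\begin{noname}\label{res}
Let $\pi\colon X\to X_0$ consist of the minimal resolution of the singular points and of the shortest sequence of blowups, over the centers of the branches, after which the reduced preimage $B$ of $D_0+U_0$ is SNC. Write $B=D+E$, where $E$ is the proper transform of $U_0$. Since $D$ is connected and $E\cdot D=2$, the curve $E$ and the components of $D$ that meet it lie on a loop of $B$. We have $\chi(X\setminus B)=\chi(\C^2)-\chi(U)=1$. We put
$$W_\xi:=\sum_{G\subset D}a_\xi(G)\,G\equiv K_X+D+\xi E .$$
\end{noname}

\begin{lemma}\label{compare}
The divisor $W_\xi-\pi^*Z_\xi$ is $\pi$-exceptional. It is effective over the singular points of $X_0$ for every $\xi$, and it is effective everywhere for $\xi=1/c$.
\end{lemma}

\begin{proof}
Take the divisors of $dx\wedge dy$ as canonical divisors. Then
$$W_\xi-\pi^*Z_\xi=K_X+D+\xi E-\pi^*(K_{X_0}+D_0+\xi U_0).$$
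This divisor is exceptional. Since $D$ contains all exceptional curves, it is effective over every point at which $(X_0,D_0+\xi U_0)$ is log canonical. At the singular points, which are not on $U_0$, we apply \ref{toric}(i). At the centers of the branches we apply \ref{lc} with $\Gamma=\frac1cU_0$.
\end{proof}

We write $\alpha=\alpha_{1/c}$ and $\beta=\beta_{1/c}$.

\begin{proposition}\label{basic}
$(p_1-1)\alpha+(q_2-1)\beta\leq3$.
\end{proposition}

\begin{proof}
Among the twigs of $B$ that consist of $\pi$-exceptional curves consider the maximal ones. They are pairwise disjoint since $B$ is not a chain, and they are admissible by the minimality of $\pi$. Let $R$ be the sum of their barks and put $Q=K_X+B-R$. Then $Q\cdot G=0$ for every component $G$ of these twigs. In particular $Q\cdot R=0$. Since $E$ meets no twig, $Q\cdot E=b(E)-2=0$.

We claim that $Q\cdot G\geq0$ for every other exceptional curve $G$. We have $b(G)\geq2$, since otherwise $G$ would be a twig. Let $G$ meet $t$ of the chosen twigs. If $t=0$, then $Q\cdot G=b(G)-2\geq0$. If $t>0$, then $b(G)\geq3$ by maximality, and $t\leq b(G)-1$ because $G$ is connected to $E$ in $B$. By \ref{twigs}, $Q\cdot G\geq b(G)-2-\frac t2\geq0$. This proves the claim.

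Let $\xi=1/c$. We have $Q\equiv W_\xi+(1-\xi)E-R$ and $\pi_*Q=K_{X_0}+D_0+U_0$. So \ref{BMY}, \ref{compare} and the projection formula give
$$3\geq Q^2=Q\cdot W_\xi\geq Q\cdot\pi^*Z_\xi=(U_0-L_x-L_y)\cdot Z_\xi .$$
By \eqref{ab} and \eqref{coeff} the last number is $(p_1-1)\alpha+(q_2-1)\beta$.
\end{proof}

\section{Separation of branches I: Reduction to two cases}

In this section we assume in addition that $U$ has no good asymptote. We need this only for the line $x=0$, for which it says that $n\geq2$.

\begin{lemma}\label{c>1}
$c\geq2$.
\end{lemma}

\begin{proof}
If $c=1$, then $U_0$ is smooth and rational and $c_1=c_2=1$. So $N=0$ by \eqref{genus}. But $N=m(p_1-1)+n(q_2-1)>0$, since $p_1\geq2$ in case (A) and $q_2\geq2$ in case (B).
\end{proof}

\begin{lemma}\label{A}
In case {\rm (A)} we have $c=2$ and $\alpha,\beta>0$.
\end{lemma}

\begin{proof}
Here $\Delta>0$, so $c=c_1$ or $c=c_2$. We write \eqref{ab} as
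$$\alpha=\frac{q_2}c-1+\frac{q_1(p_1-c)}{p_1c},\qquad\beta=\frac nc-1+\frac{|p_2|}{q_2}.$$

Suppose that $c=c_2$. Then $c\leq q_2$ and $c\leq|p_2|=p_1-n$. Since $q_1>p_1$, we obtain
$$\alpha>\frac{n+(q_2-c)}c,\qquad\beta\geq\frac nc-\frac{q_2-c}{q_2}.$$
We have $p_1-1>c$, and $q_2-1\geq c/2$ by \ref{c>1}. Hence $(p_1-1)\alpha>n+(q_2-c)$ and $(q_2-1)\beta\geq\frac n2-(q_2-c)$. The sum exceeds $\frac32n\geq3$, which contradicts \ref{basic}.

Thus $c=c_1$. Since $p_1\nmid q_1$ and $q_1>p_1$, we have $p_1\geq2c$ and $q_1\geq3c$. So $\alpha\geq\frac{q_2}c+\frac12$. Also $\beta>-1$. By \ref{basic},
$$3\geq(2c-1)\Big(\frac{q_2}c+\frac12\Big)-(q_2-1)=c+\frac12+q_2\Big(1-\frac1c\Big)>c .$$
Therefore $c=2$, and then $\beta\geq|p_2|/q_2>0$.
\end{proof}

\begin{lemma}\label{B}
In case {\rm (B)} we have $\alpha,\beta>0$. Moreover, either $c=2$, or $c=c_1+c_2=3$ and $(p_i,q_i)=(2c_i,3c_i)$ for $i=1,2$.
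\end{lemma}

\begin{proof}
We first show that $n\geq2c$ and $m\geq3c$. If $\Delta=0$, then $(p_i,q_i)=c_i(p,q)$ with $2\leq p<q$, and the claim follows from $c\leq c_1+c_2$. Let $\Delta>0$, let $k$ be as in (B), and let $l$ be the other index. If $c=c_k$, then $p_k\geq2c$ and $q_k\geq3c$. If $c=c_l$, then $q_k>p_k\geq p_l\geq c$ and $q_l\geq2c$. In both cases $c$ divides $\Delta$. Thus
\begin{equation}\label{strict}
n\geq2c,\qquad m\geq3c+1,\qquad\Delta\geq c\qquad\text{if }\Delta>0 .
\end{equation}

Put $\theta=\frac1c-\frac1n-\frac1m\geq\frac1{6c}$. Since $\Delta\geq0$, we have $q_1/p_1\leq m/n$ and $p_2/q_2\leq n/m$. So $\alpha\geq m\theta>0$ and $\beta\geq n\theta>0$. Now \ref{basic} and \eqref{genus} give
$$3\geq\theta N=\Big(\frac1c-\frac1n-\frac1m\Big)(nm-n-m+\Delta).$$
The right hand side increases with $n$, $m$ and $\Delta$. Its value at $(n,m,\Delta)=(2c,3c,0)$ is $c-\frac56$, so $c\leq3$.

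Let $c=3$. The value at $(6,10,3)$ is $\frac{47}{15}>3$, so $\Delta=0$ by \eqref{strict}. The value at $(6,12,0)$ is $\frac92>3$, so $m=(c_1+c_2)q<12$. This forces $c_1+c_2=3$ and $(p,q)=(2,3)$.
\end{proof}

\section{Separation of branches II: The double cover}

In this section we write $a(G)=a_{1/2}(G)$.

\begin{lemma}\label{double}
Some component $G$ of $D$ has $a(G)\leq0$.
\end{lemma}

\begin{proof}
Let $V=\C^2\setminus U$, and let $S\to V$ be the unramified double cover $z^2=f(x,y)$. Let $H^-\subset H^2(S,\C)$ be the subspace on which the covering involution acts by $-1$. Then $H^-=H^2(V,\mathcal L)\otimes\C$, where $\mathcal L$ is the local system with stalk $\Z$ and monodromy $\pm1$ defined by the cover. The system $\mathcal L/2\mathcal L$ is constant, so $H^2(V,\mathcal L)\otimes\Z/2$ embeds in $H^2(V,\Z/2)$. By the Gysin sequence of $U\subset\C^2$,
$$H^2(V,\Z/2)\simeq H^1(U,\Z/2)=\Z/2 .$$
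As $H^2(V,\mathcal L)$ is finitely generated, it follows that $\dim H^-\leq1$.

Suppose that $a(G)>0$ for all components $G$ of $D$. Near any point of $X$ choose local coordinates $u,v$ with $B\subset\{uv=0\}$. The density $|dx\wedge dy|^2/|f|$ is a bounded multiple of $|u|^{2r-2}|v|^{2s-2}|du\wedge dv|^2$. Here $r$ equals $a(G)$, $\frac12$ or $1$, according as $u=0$ is a component $G$ of $D$, the curve $E$, or not in $B$, and similarly for $s$. Thus $r,s>0$, and the density is integrable on $X$.

So the holomorphic form $\eta=dx\wedge dy/z$ on $S$ is square integrable. It therefore extends to a holomorphic form on a smooth projective completion $\ov S$ of $S$. The classes of $\eta$ and $\ov\eta$ in $H^2(\ov S,\C)$ are nonzero, of Hodge types $(2,0)$ and $(0,2)$. The kernel of $H^2(\ov S,\C)\to H^2(S,\C)$ is spanned by the classes of the curves in $\ov S\setminus S$, which have type $(1,1)$. Hence $\eta$ and $\ov\eta$ define independent classes on $S$. Both lie in $H^-$, a contradiction.
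\end{proof}

\begin{theorem}[Koras--Russell]\label{main}
Let $U\subset\C^2$ be a closed curve isomorphic to $\C^*$ that has no good asymptote. Then there is an automorphism $\sigma$ of $\C^2$ such that the closure of $\sigma(U)$ in $\PP^2$ meets $L_\infty$ in two distinct points.
\end{theorem}

\begin{proof}
Suppose not. Then Sections 2 and 3 apply. We show that $a(G)>0$ for every component $G$ of $D$, contrary to \ref{double}. By \ref{A} and \ref{B} there are two cases.

\medskip
(1) $c=2$ and $\alpha,\beta>0$. By \eqref{coeff} every component of $D_0$ has a positive coefficient in $Z_{1/2}$. So every component of $D$ has a positive coefficient in $\pi^*Z_{1/2}$, and by \ref{compare} also in $W_{1/2}$.

\medskip
(2) $c=c_1+c_2=3$ and $(p_i,q_i)=(2c_i,3c_i)$. Then $D_0$ is irreducible, the branches have a common center $P\in D_0$, and $(n,m,\Delta)=(6,9,0)$. Formulas \eqref{ab}--\eqref{genus} give
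$$a(D_0)=4,\qquad p_a(U_0)=19 .$$
By \ref{compare}, $a(G)>0$ for the curves $G$ over the singular points of $X_0$. It remains to consider the curves over $P$. If we blow up a point at which the proper transform of $U_0$ has multiplicity $\mu$, then the new curve $G'$ satisfies
\begin{equation}\label{blowup}
a(G')-1=1-\frac\mu2+\sum_G\big(a(G)-1\big),
\end{equation}
where $G$ runs over the curves at infinity through that point.

We have $\mu\leq U_0\cdot D_0=3$, and multiplicities do not increase under blowing up. If $P$ is a triple point, its blowup separates $U_0$ from $D_0$, and the proper transform of $U_0$ has intersection number $3$ with the new curve. Repeating this argument we see that the triple points form an initial sequence $P=P_1,\dots,P_j$ of centers, possibly empty, and that each $P_i$ lies on only one curve at infinity. This curve is $D_0$ for $i=1$, and otherwise the curve created from $P_{i-1}$. Each of these blowups lowers the arithmetic genus by $3$, so $j\leq6$. By \eqref{blowup} the curve created from $P_i$ has $a=4-\frac i2\geq1$. All remaining blowups have $\mu\leq2$. By \eqref{blowup} and induction they also create curves with $a\geq1$.
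\end{proof}

\end{document}
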